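\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{coro}[defn]{Corollary}
\newtheorem{exa}[defn]{Example}
\newcommand{\qedd}{\hfill$\Box$\medskip}
\newcommand{\PP}{{\bf P}}
\newcommand{\CC}{{\bf C}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title{Projective schemes and the moduli of\\ homogeneous vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\def\thefootnote{}
\footnotetext{MSC: Primary 14D20. Secondary 14J60, 14M17, 16G20}

\begin{abstract}
Ottaviani and Rubei asked when the moduli space $M_X(\alpha)$ of semistable homogeneous bundles with a given graded bundle is nonempty or irreducible. Let $X$ be $\PP^n$ with $n\ge4$, or any irreducible Hermitian symmetric variety of dimension at least $10$. We prove that the spaces $M_X(\alpha)$ are exactly the projective schemes defined over $\QQ$. On $\PP^2$ we prove that every nonempty $M_X(\alpha)$ is irreducible and normal, and we decide nonemptiness by a numerical recursion.
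\end{abstract}

\section{Introduction}

The theorem of Dr\'ezet and Le Potier \cite{D-L} tells for which Chern classes there is a semistable sheaf on $\PP^2$, and it shows that the moduli space is then irreducible. In this paper we study the same two questions for homogeneous bundles on an irreducible Hermitian symmetric variety $X=G/P$.

A homogeneous bundle $E$ on $X$ is filtered by irreducible ones, whose direct sum is denoted by $\gr E$. By the work of Bondal and Kapranov \cite{B-K}, Hille \cite{Hi1}, and Ottaviani and Rubei \cite{O-R}, homogeneous bundles are the representations of a quiver ${\cal Q}_X$ with quadratic relations. To fix $\gr E$ means to fix a dimension vector $\alpha$. In \cite[\S7]{O-R} King's construction is used to define the projective moduli space $M_X(\alpha)$ of the semistable homogeneous bundles with this dimension vector. That section ends by asking when $M_X(\alpha)$ is nonempty or irreducible.

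The available information concerns special families. One moduli space on $\PP^2$ is a projective line \cite[Example 7.3]{O-R}, and the stability of several classes of homogeneous bundles on $\PP^2$ and $\PP^3$ is studied in \cite{O-R2} and \cite{Ru}. Since $G$ and its representations are defined over $\QQ$, so is every $M_X(\alpha)$. In general there is no other restriction.

\medskip
{\it The main theorem (Thm.~\ref{main}) applies to $X=\PP^n$ for $n\ge4$, and to every $X$ of dimension at least $10$. It says that each projective scheme defined over $\QQ$ is isomorphic to some $M_X(\alpha)$ on which semistability and stability coincide.}
\medskip

So already on $\PP^4$ these spaces can be disconnected, nonreduced or of general type. A criterion for their nonemptiness is also a criterion for the solvability of arbitrary homogeneous equations with rational coefficients.

Results of this kind go back to Mn\"ev's theorem and to Vakil's Murphy's law \cite{Va}. The closest ones for equivariant sheaves are those of Payne on toric vector bundles \cite{Pa} and of Schmiermann on torus fixed loci of Quot schemes \cite{Sch}. They realize singularities up to smooth morphisms. Hille \cite{Hi2} and Reineke \cite{Re2} realized every projective variety as a moduli space for a quiver with relations, and as a quiver Grassmannian. There the equations of the variety are written into the relations, or into the ambient representation. In our problem the quiver, the relations and the notion of slope are all prescribed by $X$. Only $\alpha$ can be chosen, and we have to control every semistable bundle with that dimension vector.

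To do this we take $\alpha$ almost constant on a four-dimensional box in ${\cal Q}_X$ whose sides have very different lengths. Semistability then forces all the arrows to be injective, much as it does for holomorphic triples with a large parameter \cite{B-G}. The bundle becomes a family of subspaces of one vector space, and the values of $\alpha$ near a corner impose arbitrary incidences among them. The use of four gradings to encode incidences is in the spirit of \cite{Sch}, and our last step uses Reineke's construction.

The plane behaves in the opposite way.

\medskip
{\it On $\PP^2$ every nonempty $M_X(\alpha)$ is irreducible and normal (Thm.~\ref{irr}). The vectors $\alpha$ which occur are determined by a recursion involving only slopes and an Euler form (Thm.~\ref{rec}).}
\medskip

For irreducibility we adapt Mukai's connectedness argument (\cite{Mu}, see also \cite{E-S}, \cite{K-L-S}) to the framed moduli spaces of \cite{E-R}. For existence we deform the slope to a degenerate one, for which the answer is immediate, and we cross the walls by means of generic Harder--Narasimhan filtrations. This strategy is familiar for ruled surfaces and for quivers without relations; see \cite{Yo}, \cite{C-H}, \cite{Re1}.

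Our answer is not complete. Nine varieties of dimension between $3$ and $9$ are covered by neither result; they are listed in \S4. For six of them, including $\PP^3$, we prove that reducible moduli spaces exist (Prop.~\ref{three}), but we do not know which schemes occur. For the quadrics $Q_3$, $Q_4$, $Q_5$ we prove nothing.

In \S2 we fix the notation. In \S3 we treat $\PP^2$. In \S4 we find large commutative grids in ${\cal Q}_X$, and in \S5 we describe the semistable representations of a long box. The main theorem is proved in \S6.

\section{Notation and Preliminaries}

We work over $\CC$. The variety $X=G/P$ is irreducible Hermitian symmetric, with $G$ simply connected. We write ${\rm Lie}\,P={\cal R}\oplus{\cal N}$, where ${\cal R}$ is the Lie algebra of a Levi subgroup $R$. The nilradical ${\cal N}$ is abelian, its weights are negative roots, and it corresponds to $\Omega^1_X$. The symbol $E_\lambda$ denotes both the irreducible $R$-module with highest weight $\lambda$ and the associated bundle.

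\smallskip
{\bf The quiver.} By \cite[Thm.~3.1]{O-R}, a homogeneous bundle is the same as an $R$-module $F=\bigoplus V_\lambda\otimes E_\lambda$ together with an $R$-map $\theta\colon{\cal N}\otimes F\to F$ such that $\theta\wedge\theta=0$. The space $\Hom_R({\cal N}\otimes E_\lambda,E_\nu)$ has dimension at most one. If it is nonzero, then $\xi=\nu-\lambda$ is a weight of ${\cal N}$, and ${\cal Q}_X$ has an arrow $\lambda\to\nu$. In that case a generator does not vanish on $n_\xi\otimes v_\lambda$, where $n_\xi$ is a root vector and $v_\lambda$ is a highest weight vector \cite[Def.~5.5]{O-R}. Along each arrow the slope changes by the negative constant $\mu(\Omega^1_X)$.

\smallskip
{\bf The moduli space.} Put $\alpha_\lambda=\dim V_\lambda$ and $GL(\alpha)=\prod GL(V_\lambda)$. Let $V_X(\alpha)$ be the affine scheme defined by $\theta\wedge\theta=0$. Then $M_X(\alpha)$ is the good quotient of its semistable locus by $GL(\alpha)$. We keep the natural scheme structure; the variety of \cite{O-R} is the associated reduced scheme.

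Semistability and stability are tested on homogeneous subbundles. Semistability in this sense agrees with Mumford--Takemoto semistability. A stable object is a Mumford--Takemoto stable bundle tensored with an irreducible $G$-module \cite[Thms.~7.1, 7.2]{O-R}.

\smallskip
{\bf Graded modules and heights.} By a {\it module} we mean a finite dimensional $\ZZ^k$-graded module $E=\bigoplus E_u$ over $\CC[x_1,\ldots,x_k]$, where $\deg x_i$ is the basis vector $e_i$. We put $|u|=\sum u_i$. Given a positive function $\rho$ and a real function $\varphi$, the {\it height} of $E\ne0$ is
\begin{equation}\label{height}
h(E)=\frac{\sum_u\rho(u)\varphi(u)\dim E_u}{\sum_u\rho(u)\dim E_u}.
\end{equation}
It depends only on the dimension vector. Height will decrease when slope increases. Accordingly, $E$ is called {\it semistable} if $h(E')\ge h(E)$ for all nonzero proper submodules $E'$, and {\it stable} if these inequalities are strict.

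The usual formal properties hold. Every module has a unique Harder--Narasimhan filtration, whose factors are semistable with strictly increasing heights. If $E$ and $F$ are semistable and $h(E)<h(F)$, then $\Hom(E,F)=0$.

By \cite[Cor.~8.5]{O-R}, which is due to Hille for $n=2$, each connected component of ${\cal Q}_{\PP^n}$ is the set
$$\{u\in\ZZ^n\mid u_1\ge\dots\ge u_n\}$$
with arrows $u\to u+e_i$. After rescaling the arrows, the relations are $x_ix_j=x_jx_i$, where a path through a missing vertex counts as zero. The vertex $u$ is a fixed twist of the Schur functor ${\cal S}^u\Omega^1$. Thus the bundles in one component are the modules supported on this set. Their semistability is given by (\ref{height}) with $\rho(u)=\rk{\cal S}^u\Omega^1$ and $\varphi(u)=|u|$.

\smallskip
{\bf Strings.} The restriction of a module to a line parallel to $e_i$ is a representation of an equioriented quiver of type $A$. Hence it is a direct sum of {\it $x_i$-strings}. The string $[a,b]$ is one-dimensional for $a\le u_i\le b$, with identity maps, and is zero elsewhere. Its {\it centre} is $(a+b)/2$.

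\begin{lemma}\label{string}
For every $\gamma$, the $x_i$-strings of $E$ with centre at most $\gamma$ span a submodule.
\end{lemma}

{\it Proof} A nonzero map $[a,b]\to[a',b']$ exists only if $a'\le a$ and $b'\le b$. Apply this to the maps $x_j$, $j\ne i$, between adjacent lines. \qedd

\section{The Projective Plane}

A bundle splits according to the connected components of ${\cal Q}_{\PP^2}$. So $M_{\PP^2}(\alpha)$ is empty unless the nonzero parts of $\alpha$ have the same slope, and then it is the product of their moduli spaces. We may therefore assume that $\alpha$ lies in one component, and work with $\ZZ^2$-graded modules over $\CC[x,y]$.

For $0\le t\le1$ let $h_t$ be the height defined by
$$\rho_t(u)=1+t\,|u_1-u_2|,\qquad \varphi_t(u)=u_1+tu_2.$$
The value $t=1$ gives the semistability of bundles. Let $V_t(\alpha)$ be the scheme of $h_t$-semistable module structures on a fixed graded vector space of dimension $\alpha$.

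For two modules $E,F$ consider the complex $C^0\stackrel{d^0}{\to}C^1\stackrel{d^1}{\to}C^2$ with
\begin{align*}
C^0&=\bigoplus_u\Hom(E_u,F_u),\\
C^1&=\bigoplus_u\Hom(E_u,F_{u+e_1})\oplus\bigoplus_u\Hom(E_u,F_{u+e_2}),\\
C^2&=\bigoplus_u\Hom(E_u,F_{u+e_1+e_2}),
\end{align*}
where $d^0f=([x,f],[y,f])$ and $d^1(a,b)=[x,b]-[y,a]$. If $E$ and $F$ have dimension vectors $\alpha$ and $\beta$, its Euler characteristic is
$$\chi(\alpha,\beta)=\sum_u\alpha_u\,(\beta_u-\beta_{u+e_1}-\beta_{u+e_2}+\beta_{u+e_1+e_2}).$$

\begin{lemma}\label{ext2}
If $E$ and $F$ are $h_t$-semistable of the same height, then $d^1$ is surjective.
\end{lemma}

{\it Proof} Let $E^+$ be the translate of $E$ by $e_1+e_2$. The trace pairing identifies the dual of the cokernel of $d^1$ with $\Hom(F,E^+)$. Since $\rho_t$ is invariant under this translation, $E^+$ is semistable of height $h_t(F)+1+t$. Hence $\Hom(F,E^+)=0$. \qedd

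\begin{thm}\label{irr}
If $V_t(\alpha)$ is nonempty, it is smooth and irreducible of dimension $\dim GL(\alpha)-\chi(\alpha,\alpha)$. In particular a nonempty $M_{\PP^2}(\alpha)$ is irreducible and normal. Its stable locus is either empty or smooth of dimension $1-\chi(\alpha,\alpha)$.
\end{thm}

{\it Proof} The differential of the equation $[x,y]=0$ at $E$ is the map $d^1$ for the pair $(E,E)$. So smoothness and the dimension formula follow from Lemma \ref{ext2}. It remains to prove that $V_t(\alpha)$ is connected; the statements on $M_{\PP^2}(\alpha)$ then follow by passing to the quotient.

We first construct a smooth projective moduli space. A {\it framing} of $E$ is a family of linear maps $s_u\colon\CC^{\alpha_u}\to E_u$. A framed module is a representation of an enlarged quiver. This quiver has one more vertex, of dimension one, with $\alpha_u$ arrows to each vertex $u$, and it has no new relations. A subrepresentation is a pair $(E',c)$, where $c\in\{0,1\}$ is its dimension at the new vertex. Give it the weight
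$$\sum_u\rho_t(u)\bigl(\varphi_t(u)-h_t(\alpha)\bigr)\dim E'_u+\epsilon\,(\dim E'-c\dim E),$$
with $\epsilon>0$ small. The weight of the whole representation is zero, and the weight of a nonzero proper subrepresentation is never zero. All the latter weights are positive exactly when
\begin{itemize}
\item $E$ is semistable, and
\item the framing is nonzero and lies in no proper submodule of height $h_t(\alpha)$.
\end{itemize}
We may replace the weight by a rational one with the same signs. By King's theorem \cite{Ki}, these framed modules have a projective fine moduli space $\widetilde M$, which is their quotient by a free action of $GL(\alpha)$. It is smooth of pure dimension
$$m=\sum_u\alpha_u^2-\chi(\alpha,\alpha).$$
Every semistable module occurs in it, since we can take all the $s_u$ bijective. So it is enough to show that $\widetilde M$ is connected.

Let $Y$ be a connected component of $\widetilde M$. Fix any point $(E,s)$ of $\widetilde M$, and let $(F,s')$ vary in $Y$. By Lemma \ref{ext2} the maps
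$$\CC\oplus C^0\longrightarrow\ker d^1\oplus\bigoplus_u\Hom(\CC^{\alpha_u},F_u),\qquad(c,f)\mapsto(d^0f,\ cs'-fs),$$
form a morphism of vector bundles ${\cal A}\to{\cal B}$ on $Y$, with $\rk{\cal B}-\rk{\cal A}=m-1$. The class of ${\cal B}-{\cal A}$ in $K(Y)$ is a combination of the trivial bundle and the universal bundles $F_u$, with coefficients depending only on $\alpha$. So it does not depend on $(E,s)$. The kernel at $(F,s')$ is the space of morphisms $(E,s)\to(F,s')$. By stability it is nonzero exactly when the two points coincide.

Suppose that $Y\ne\widetilde M$. If we choose $(E,s)$ outside $Y$, the morphism is everywhere injective. Hence $m\ge1$ and $c_m({\cal B}-{\cal A})=0$. If we choose $(E,s)$ in $Y$, the morphism degenerates at one point, which has the expected codimension $m$. By the Thom--Porteous formula \cite[Thm.~14.4]{Fu}, the class $c_m({\cal B}-{\cal A})$ then has positive degree. This is a contradiction. \qedd

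We turn to existence. Fix $\alpha$, and consider only the finitely many vectors $0\ne\beta\le\alpha$. Let $\Sigma_t$ be the set of those $\beta$ for which $V_t(\beta)\ne\emptyset$. Call $t$ a {\it wall} if it is an isolated zero of one of the rational functions $h_t(\beta)-h_t(\beta')$. There are finitely many walls, and $\Sigma_t$ is constant between two consecutive ones. We write $t^-$ and $t^+$ for values sufficiently close to $t$, on its left and on its right.

\begin{thm}\label{rec}
The space $M_{\PP^2}(\alpha)$ is nonempty if and only if $\alpha\in\Sigma_1$. The sets $\Sigma_t$ are determined by the following rules.

(i) $\beta\in\Sigma_0$ if and only if the functions $u_1\mapsto\beta_{(u_1,u_2)}$ are all unimodal and symmetric about one common centre.

(ii) For $t>0$, $\beta\in\Sigma_t$ if and only if $\beta$ is a sum of elements of $\Sigma_{t^-}$ having the same height $h_t$.

(iii) For $t<1$, $\beta\in\Sigma_{t^+}$ if and only if $\beta\in\Sigma_t$ and there is no decomposition $\beta=\beta_1+\dots+\beta_l$, with $l\ge2$ and $\beta_i\in\Sigma_{t^+}$, such that
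$$h_t(\beta_1)=\dots=h_t(\beta_l),\qquad h_{t^+}(\beta_1)<\dots<h_{t^+}(\beta_l),\qquad\sum_{i<j}\chi(\beta_i,\beta_j)=0.$$
\end{thm}

{\it Proof} The first assertion holds by definition. The rules determine $\Sigma_t$ by induction on the walls and, in (iii), on $\sum_u\beta_u$.

(i) The height $h_0$ is the mean value of $u_1$, and each $x$-string is semistable for it. By Lemma \ref{string}, a module is $h_0$-semistable exactly when all its $x$-strings have the same centre. This gives the condition on $\beta$. Conversely, under that condition we can take a sum of such strings, with $y=0$.

(ii) An $h_{t^\pm}$-semistable module is $h_t$-semistable. Suppose that $E$ is $h_t$-semistable. The heights $h_t$ of its Harder--Narasimhan factors for $h_{t^\pm}$ are weakly increasing, and the first is at least $h_t(E)$. So they are all equal. This proves one implication, and direct sums prove the other.

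(iii) Stratify $V_t(\beta)$ by the Harder--Narasimhan type $(\beta_1,\ldots,\beta_l)$ for $h_{t^+}$. As in (ii), the types which occur are the sequences in $\Sigma_{t^+}$ with sum $\beta$ that satisfy the first two displayed conditions.

Fix a graded flag of one such type, with stabilizer $\Pi\subset GL(\beta)$. Consider the module structures which preserve the flag and have $h_{t^+}$-semistable factors $E_1,\ldots,E_l$. The differential of $[x,y]=0$ on block triangular pairs is a filtered map. Its graded pieces are the maps $d^1$ for $(E_j,E_i)$ with $i\le j$, which are surjective by Lemma \ref{ext2}. So these structures form a smooth scheme of dimension $\dim\Pi-\sum_{i\le j}\chi(\beta_j,\beta_i)$.

Since the Harder--Narasimhan filtration is unique, the stratum has dimension $\dim GL(\beta)-\sum_{i\le j}\chi(\beta_j,\beta_i)$. Its codimension is therefore $-\sum_{i<j}\chi(\beta_i,\beta_j)$. By Thm.~\ref{irr}, exactly one stratum of a nonempty $V_t(\beta)$ has codimension zero. We have $\beta\in\Sigma_{t^+}$ if and only if this stratum has $l=1$. \qedd

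\begin{exa}
{\rm For the vector $\alpha=(1,1,1,2,1,1,1)$ of \cite[Example 7.3]{O-R} we find $\chi(\alpha,\alpha)=10-12+2=0$. Thm.~\ref{irr} gives an irreducible normal curve, in agreement with the projective line computed there.}
\end{exa}

\section{Grids in the Quiver}

A {\it box} is a set $B=\prod_{i=1}^k[0,T_i]\subset\ZZ^k$.

\begin{defn}\label{grid}
We say that $X$ has {\bf grids of dimension $k$} if for every box $B\subset\ZZ^k$ and every $\epsilon>0$ there is an injection $u\mapsto\lambda(u)$ of $B$ into the vertices of ${\cal Q}_X$ such that:

(i) the arrows among these vertices are exactly $\lambda(u)\to\lambda(u+e_i)$;

(ii) after rescaling the arrows, the equations $\theta\wedge\theta=0$ for representations supported on these vertices are $x_ix_j=x_jx_i$;

(iii) the ratio of the ranks of any two bundles $E_{\lambda(u)}$ is at most $1+\epsilon$.
\end{defn}

The bundles supported on such a grid are the modules supported on $B$. Their semistability is given by (\ref{height}) with $\varphi(u)=|u|$ and with $\rho(u)$ proportional to $\rk E_{\lambda(u)}$. We normalize so that $1\le\rho\le1+\epsilon$.

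\begin{prop}\label{grids}
The variety $X$ has grids of dimension $k$ in each of the following cases.

(a) The marked node of the Dynkin diagram is an end of a subdiagram of type $A_k$.

(b) $X$ is the Lagrangian Grassmannian of $\CC^{2n}$, with $n\ge k$.
\end{prop}

{\it Proof} (a) Let $\Lambda'$ be the root lattice of the subdiagram. Let ${\cal N}'\subset{\cal N}$ and ${\cal R}'\subset{\cal R}$ be the sums of the weight spaces with weights in $\Lambda'$. Up to a central torus, they are the nilradical and the Levi algebra for $\PP^k$.

The weight spaces of $E_\lambda$ with weights in $\lambda+\Lambda'$ form the irreducible ${\cal R}'$-module $E'_\lambda$ with highest weight $\lambda$. The corresponding weight spaces of $\wedge^j{\cal N}\otimes E_\lambda$ form $\wedge^j{\cal N}'\otimes E'_\lambda$. They are killed by the simple raising operators of ${\cal R}$ outside the subdiagram. So in these weights the highest weight vectors for ${\cal R}$ and for ${\cal R}'$ are the same. It follows that restriction gives a bijection
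$$\Hom_{\cal R}(\wedge^j{\cal N}\otimes E_\lambda,E_\nu)\longrightarrow\Hom_{{\cal R}'}(\wedge^j{\cal N}'\otimes E'_\lambda,E'_\nu)$$
whenever $\lambda$ and $\nu$ are vertices with $\nu-\lambda\in\Lambda'$. It is compatible with composition. Taking $j=1,2$, we see that arrows and relations among the vertices of one coset of $\Lambda'$ are the same as on $\PP^k$.

Let $\xi_1,\ldots,\xi_k$ be the weights of ${\cal N}'$, and let $\delta$ be the sum of the fundamental weights of $G$. Put $\lambda(u)=s\delta+\sum u_i\xi_i$. For $s\gg0$ conditions (i) and (ii) follow from the case of $\PP^k$, and (iii) follows from Weyl's dimension formula.

(b) Here $R=GL(U)$ and ${\cal N}=Sym^2U$, with $\dim U=n$. The algebra $Sym\,{\cal N}$ is the sum of the modules ${\cal S}^{2m}U$, over the partitions $m$ with at most $n$ parts. The ideal generated by ${\cal S}^{2m}U$ is the sum of the ${\cal S}^{2m'}U$ with $m'\supset m$ \cite{Ab}.

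Let $E_{\lambda(u)}={\cal S}^{2(m_0+u)}U$, where $m_0=s(n,n-1,\ldots,1)$ and $s\gg0$. Conditions (i) and (iii) are clear. A subquotient of $Sym\,{\cal N}$ is a $P$-module with graded module $\bigoplus_{u\in B}E_{\lambda(u)}$, in which all the maps
$$m_{u,i}\colon{\cal N}\otimes E_{\lambda(u)}\to E_{\lambda(u+e_i)}$$
are nonzero. Use these maps to normalize the arrows, and write an arbitrary $\theta$ as $\sum x_i\otimes m_{u,i}$. Since the $m_{u,i}$ themselves satisfy the relations, the only components of $\theta\wedge\theta$ which may be nonzero are
$$(x_jx_i-x_ix_j)\otimes(m_{u+e_i,j}\wedge m_{u,i}),\qquad j<i.$$

It remains to see that the second factor is nonzero. Let $n_i\in{\cal N}$ have weight $\lambda(u+e_i)-\lambda(u)$, and let $v$ be a highest weight vector of $E_{\lambda(u)}$. Then $m_{u,i}(n_j\otimes v)=0$, because $\lambda(u+e_j)$ is higher than $\lambda(u+e_i)$. So the value of the second factor on $(n_j\wedge n_i)\otimes v$ is $m_{u+e_i,j}(n_j\otimes m_{u,i}(n_i\otimes v))$. This is nonzero by \S2. \qedd

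We now go through the classification. Apart from $\PP^1$ and $\PP^2$, Prop.~\ref{grids} gives grids of dimension four on every $X$, with the nine exceptions
$$Q_3,\ Q_4,\ Q_5,\qquad\PP^3,\ Q_6,\ Q_7,\ Gr(\PP^1,\PP^4),\ Gr(\PP^2,\PP^5),\ Sp(6)/P(\alpha_3).$$
All of these have dimension at most $9$. The last six have grids of dimension three.

\section{Semistable Modules on a Long Box}

Fix positive integers $k$ and $c$. We choose the sides of $B$ in the order $T_k,T_{k-1},\ldots,T_1$, each one much larger than those already chosen. Precisely, we put
$$D_i=2kc+3+\sum_{j>i}T_j,\qquad H=\frac12\sum_jT_j,$$
and we require that for all $i$
\begin{equation}\label{sizes}
T_i>10D_i,\qquad\prod_{j<i}\frac{T_j+1}{T_j+1-c}\le1+\frac1{T_i}.
\end{equation}
All modules in this section are supported on $B$. Let
$$g_i(E)=\frac{\sum_uu_i\dim E_u}{\dim E}.$$
We choose $\epsilon\le1/\sum T_j$ in Def.~\ref{grid}. Then every nonzero module satisfies
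\begin{equation}\label{approx}
\Bigl|h(E)-\sum_ig_i(E)\Bigr|\le1.
\end{equation}

\begin{defn}
A module is {\bf $i$-long} if $x_i\colon E_u\to E_{u+e_i}$ is injective for $u_i<T_i$ and bijective for $c\le u_i<T_i$. It is {\bf long} if it is $i$-long for all $i$. A nonzero dimension vector $\alpha$ on $B$ is {\bf long} if $\alpha_u\le\alpha_{u+e_i}$ for all $i$ and all $u$ with $u_i<T_i$, with equality when $u_i\ge c$.
\end{defn}

For an $i$-long module, and for a long dimension vector, we have
\begin{equation}\label{mean}
T_i/2\le g_i\le(T_i+c)/2.
\end{equation}
For $u\in B$ put $u(i)=(T_1,\ldots,T_{i-1},u_i,\ldots,u_k)$. These points form a face of $B$, and we denote by $E^{(i)}$ the restriction of $E$ to this face.

\begin{lemma}\label{centres}
Let $E$ be semistable and $j$-long for all $j<i$, with $|h(E)-H|\le kc+1$. Then the centre of every $x_i$-string of $E^{(i)}$ is at distance at most $D_i$ from $T_i/2$.
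\end{lemma}

{\it Proof} Let $F\ne0$ be any module which is $j$-long for all $j<i$. The sum of $\dim F_u$ over $u_1,\ldots,u_{i-1}$ lies between $\prod_{j<i}(T_j+1-c)\dim F_{u(i)}$ and $\prod_{j<i}(T_j+1)\dim F_{u(i)}$. By (\ref{sizes}) we get $|g_i(F)-g_i(F^{(i)})|\le1$. Together with (\ref{approx}) and (\ref{mean}), this gives
\begin{equation}\label{face}
\Bigl|\bigl(h(F)-H\bigr)-\bigl(g_i(F^{(i)})-T_i/2\bigr)\Bigr|\le kc+2+\sum_{j>i}T_j.
\end{equation}

For a submodule $S\subset E^{(i)}$, let $\widetilde S_u$ be the inverse image of $S_{u(i)}$ in $E_u$. Both $\widetilde S$ and $E/\widetilde S$ are $j$-long for $j<i$. Their restrictions to the face are $S$ and $E^{(i)}/S$.

By Lemma \ref{string} we can take for $S$ the sum of the strings with the least centre $\gamma$. Since $h(\widetilde S)\ge h(E)\ge H-kc-1$, inequality (\ref{face}) gives $\gamma\ge T_i/2-D_i$. We can also take for $S$ the sum of all strings except those with the greatest centre $\gamma'$. Since $h(E/\widetilde S)\le h(E)\le H+kc+1$, we get $\gamma'\le T_i/2+D_i$. \qedd

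If $E$ is long, we regard all the $E_u$ as subspaces of $W=E_{(T_1,\ldots,T_k)}$. A subspace $W'\subset W$ defines the submodule $E\cap W'$, with components $E_u\cap W'$.

\begin{thm}\label{box}
Let $E$ be a module whose dimension vector $\alpha$ is long.

(i) If $E$ is semistable, then $E$ is long.

(ii) If $E$ is long, then every nonzero submodule of minimal height has the form $E\cap W'$.
\end{thm}

{\it Proof} By (\ref{approx}) and (\ref{mean}) we have $|h(E)-H|\le kc+1$.

(i) Assume by induction that $E$ is $j$-long for $j<i$. Consider the $x_i$-strings of $E^{(i)}$ on one line. For $c\le b<T_i$, the number of strings ending at $b$ equals the number starting at $b+1$, because $\alpha$ is long.

Suppose that some string $[a,b]$ has $b<T_i$, and choose it with $b$ minimal. We apply Lemma \ref{centres} three times. First, $b\ge T_i/2-D_i\ge c$. So another string starts at $b+1$, which gives $b<T_i/2+D_i$. Finally
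$$a\ge T_i-2D_i-b>T_i/2-3D_i>c.$$
Then some string ends at $a-1$, against the choice of $b$.

Thus all strings end at $T_i$, and $x_i$ is injective on $E^{(i)}$ inside the box. The maps $E_u\to E_{u(i)}$ are injective, so the same is true on $E$. Since $\alpha$ is long, $E$ is $i$-long.

(ii) Let $E'$ be a nonzero submodule of minimal height. It is semistable. Its dimension vector is nondecreasing, so $g_j(E')\ge T_j/2$ for all $j$. Hence
$$H-1\le h(E')\le h(E)\le H+kc+1.$$
For $1\le i\le k+1$ define the submodule $E'[i]$ by $E'[i]_u=E_u\cap E'_{u(i)}$. Then $E'[1]=E'$, and $E'[k+1]$ has the required form. We show that $E'=E'[i]$ implies $E'=E'[i+1]$.

If $E'=E'[i]$, then $E'$ is $j$-long for $j<i$. The $x_i$-strings of $(E')^{(i)}$ end at $T_i$, so by Lemma \ref{centres} they start at or before $2D_i$. Therefore $Q=E'[i+1]/E'$ vanishes for $u_i\ge2D_i$. Moreover $Q$ is $j$-long for $j<i$; injectivity follows from the equality $E'=E'[i]$. If $Q\ne0$, inequality (\ref{face}) gives
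$$h(Q)\le H-T_i/2+3D_i<H-1\le h(E').$$
Then $h(E'[i+1])<h(E')$, against the choice of $E'$. So $Q=0$. \qedd

\begin{coro}\label{crit}
Let $\alpha$ be long, and put $r=\alpha_{(T_1,\ldots,T_k)}$. A module $E$ of dimension vector $\alpha$ is semistable (resp.\ stable) if and only if it is long and the number
$$\Phi(W')=\sum_u\rho(u)\bigl(h(\alpha)-|u|\bigr)\Bigl(\dim(E_u\cap W')-\frac{\alpha_u}{r}\dim W'\Bigr)$$
is $\le0$ (resp.\ $<0$) for every nonzero proper subspace $W'\subset W$.
\end{coro}

{\it Proof} We have $\sum\rho(u)(h(\alpha)-|u|)\alpha_u=0$. So $\Phi(W')$ is a positive multiple of $h(E)-h(E\cap W')$. Now apply Thm.~\ref{box}. \qedd

Only the points with $0<\alpha_u<r$ contribute to $\Phi$.

\section{Every Projective Scheme Occurs}

Fix $r\ge3$. Let $\Gamma$ be a finite graph whose vertices $a$ have labels $0\le d(a)\le r$. We denote by $I(\Gamma)$ the closed subscheme of a product of Grassmannians which parametrizes the subspaces $U_a\subset\CC^r$ of dimension $d(a)$ such that
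$$U_a\subset U_b\quad\hbox{whenever $a$ and $b$ are adjacent and }d(a)\le d(b).$$
We assume that $r+1$ vertices with label $1$ are distinguished, and we call them the {\it frame}. Let $I^0(\Gamma)\subset I(\Gamma)$ be the closed subscheme on which they are the coordinate points and the point $(1,\ldots,1)$ of $\PP^{r-1}$.

\begin{prop}\label{incidence}
If $X$ has grids of dimension four, then $I^0(\Gamma)\simeq M_X(\alpha)$ for some $\alpha$ such that every semistable bundle of dimension vector $\alpha$ is stable.
\end{prop}

{\it Proof} Choose an integer $K>r^2|\Gamma|$, where $|\Gamma|$ is the number of vertices. Let $a_0,\ldots,a_{c-1}$ be a list in which each vertex of the frame occurs $K$ times and each other vertex occurs once. Take a box $B\subset\ZZ^4$ as in \S5. For $u\in B$ put
$$s=u_1+u_2-(c-1),\qquad s'=u_3+u_4-(c-1),$$
and define
$$\alpha_u=\begin{cases}
r&\hbox{if } s>0,\ s'>0,\\
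d(a_{u_1})&\hbox{if } s=0,\ s'>0,\\
d(a_{u_3})&\hbox{if } s>0,\ s'=0,\\
\min\{d(a_{u_1}),d(a_{u_3})\}&\hbox{if } s=s'=0\hbox{ and }a_{u_1}\sim a_{u_3},\\
0&\hbox{otherwise.}
\end{cases}$$
Here $a\sim b$ means that $a$ and $b$ are equal or adjacent. This vector is long.

We first describe the long modules. For each $p$, the spaces $E_u$ with $u_1=p$ and $s=0<s'$ are all equal to one subspace $U'_p$ of $W=\CC^r$. For each $q$, the spaces with $u_3=q$ and $s'=0<s$ are all equal to one subspace $U''_q$. If $a_p\sim a_q$, the space at $(p,c-1-p,q,c-1-q)$ is contained in both $U'_p$ and $U''_q$, and it equals the smaller one. For $a_p=a_q$ this says that $U'_p=U''_q$, so there is a single subspace $U_a$ for each vertex $a$. For adjacent vertices it gives the conditions defining $I(\Gamma)$. There are no other conditions.

This description holds in families, with subbundles in place of subspaces. Hence the open subscheme of long modules in $V_X(\alpha)$ is a principal bundle over $I(\Gamma)$. Its group is the product of the $GL(\alpha_u)$ over $u\ne(T_1,\ldots,T_4)$.

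Next we determine the semistable modules. Collecting terms in Cor.~\ref{crit}, we can write
$$\Phi(W')=\sum_aw_a\Bigl(\dim(U_a\cap W')-\frac{d(a)}r\dim W'\Bigr).$$
Here $w_a$ is the sum of $\rho(u)(h(\alpha)-|u|)$ over the points $u$ which carry $U_a$. A point with $s=s'=0$ is assigned to one of its two vertices with minimal label.

Put $\Lambda=T_1T_2(T_3+T_4)/2$. We let $T_4$ and all the ratios $T_i/T_{i+1}$ tend to infinity, and we take first $\rho=1$. The region of $U''_q$ has $T_1T_2(1+o(1))$ points. By (\ref{mean}), the mean value of $h(\alpha)-|u|$ on it is $(T_3+T_4)/2+O(c)$. So this region contributes $\Lambda(1+o(1))$. All the points with $s=0$ together contribute $O(cT_1T_3T_4)=o(\Lambda)$. Therefore, choosing first the box and then $\epsilon$, we can make $w_a/\Lambda$ arbitrarily close to $K$ on the frame and to $1$ on the other vertices.

For $0<\dim W'<r$ put
$$\psi(W')=\#\{a\hbox{ in the frame}\mid U_a\subset W'\}-\frac{r+1}r\dim W'.$$
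This is a nonzero multiple of $1/r$. With the limiting weights, $\Phi/\Lambda$ differs from $K\psi$ by at most $r|\Gamma|$, which is less than $K/r$. So we can arrange that $\Phi(W')$ and $\psi(W')$ have the same sign, for all configurations and all $W'$.

Now $\psi$ is always negative exactly when the $r+1$ points of the frame are in linearly general position. By Cor.~\ref{crit}, the semistable and the stable loci in $V_X(\alpha)$ both coincide with the inverse image of this open subscheme of $I(\Gamma)$. That open subscheme is isomorphic to $PGL(r)\times I^0(\Gamma)$. Hence the quotient by $GL(\alpha)$ is $I^0(\Gamma)$. \qedd

The next lemma translates the construction of \cite{Re2} into incidences.

\begin{lemma}\label{all}
Every nonempty projective scheme $Z$ defined over $\QQ$ is isomorphic to some $I^0(\Gamma)$.
\end{lemma}

{\it Proof} Embed $Z$ over $\QQ$ in the space of lines of a vector space $A$ of dimension at least two, so that it is cut out by rational forms of one degree $e$. Let $A'\subset A^{\otimes e}$ be the space of symmetric tensors annihilated by these forms. Then $Z$ represents the functor of line subbundles $\ell\subset A\otimes{\cal O}$ with $\ell^{\otimes e}\subset A'\otimes{\cal O}$.

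Let $f_1,\ldots,f_N\colon A'\to A$ be the components of $A'\subset A\otimes A^{\otimes(e-1)}$ with respect to a rational basis of the second factor. A line subbundle $\ell'\subset A'\otimes{\cal O}$ satisfies $f_i(\ell')\subset\ell$ for all $i$ if and only if it lies in $\ell\otimes A^{\otimes(e-1)}$. By symmetry this means that $\ell'=\ell^{\otimes e}$. So $Z$ is the scheme of pairs $(\ell',\ell)$ with $f_i(\ell')\subset\ell$ for all $i$.

Identify $A'\oplus A$ with $\CC^r$ over $\QQ$, and note that $r\ge3$. By the classical constructions of von Staudt, every rational subspace of $\CC^r$ is obtained from the standard frame by finitely many sums and intersections. Starting from the frame, we add one vertex for each such operation. We join it to the two subspaces involved and label it with the dimension of the result. At each step $I^0$ remains a reduced point. In this way we obtain vertices carrying the constant subspaces $A'$, $A$ and the graphs $G_i$ of the maps $f_i$.

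Finally we add vertices $\ell',\ell,p_1,\ldots,p_N$ with label $1$ and a vertex $\pi$ with label $2$, and we add edges which impose
$$\ell'\subset A',\qquad\ell\subset A,\qquad\ell',\ell\subset\pi,\qquad p_i\subset\pi,\qquad p_i\subset G_i.$$
Over any base these conditions force $\pi=\ell'\oplus\ell$. The projection $G_i\to A'$ is an isomorphism, and it must carry $p_i$ onto $\ell'$. So $p_i$ is the graph of $f_i$ on $\ell'$, and it lies in $\pi$ exactly when $f_i(\ell')\subset\ell$. Hence $I^0(\Gamma)\simeq Z$. \qedd

\begin{thm}\label{main}
Let $X$ be an irreducible Hermitian symmetric variety of dimension at least $3$, other than the nine listed in \S4. For instance, $X$ may be $\PP^n$ with $n\ge4$, or may have dimension at least $10$. For a complex scheme $Z$ the following conditions are equivalent.

(i) $Z$ is obtained by base change from a projective scheme over $\QQ$.

(ii) $Z\simeq M_X(\alpha)$ for some $\alpha$.

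(iii) $Z\simeq M_X(\alpha)$ for some $\alpha$ such that every semistable bundle of dimension vector $\alpha$ is stable.
\end{thm}

{\it Proof} Clearly (iii) implies (ii). Using the split form of $G$, we can define $V_X(\alpha)$, the group action and the linearization over $\QQ$. Invariants commute with field extensions, so (ii) implies (i).

If $Z$ is nonempty, (i) implies (iii) by Prop.~\ref{grids}, Prop.~\ref{incidence} and Lemma \ref{all}. For the empty scheme take $\gr E={\cal O}\oplus{\cal O}(1)$. There is no arrow between these two vertices, so $E$ splits and is unstable. \qedd

\begin{coro}
For $X$ as in Thm.~\ref{main}, every connected projective scheme defined over a number field is a connected component of some $M_X(\alpha)$.
\end{coro}

{\it Proof} Regard the scheme as a scheme over $\QQ$. Its base change to $\CC$ is the disjoint union of its conjugates. \qedd

\begin{exa}
{\rm Take $Z={\rm Spec}\,\CC[z]/(z^m)$. We obtain a dimension vector on $\PP^4$ for which there is exactly one semistable homogeneous bundle. Its ring of homogeneous deformations is $\CC[z]/(z^m)$.}
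\end{exa}

Three directions are enough to lose irreducibility.

\begin{prop}\label{three}
If $X$ has grids of dimension three, then some $M_X(\alpha)$ is reducible. In particular, all the nonempty spaces $M_{\PP^n}(\alpha)$ are irreducible if and only if $n\le2$.
\end{prop}

{\it Proof} Choose $m$ large, and choose $v\in\ZZ^3$ with positive coordinates and $|v|=m-1$. Let $\alpha_u$ be $0$, $1$ or $3$ according as $|u|<m$, $|u|=m$ or $|u|>m$, with the three exceptions
$$\alpha_{v+e_1+e_2}=1,\qquad\alpha_{v+e_1+e_3}=\alpha_{v+e_2+e_3}=2.$$
This vector is long for $c=m+2$.

In $\PP(W)=\PP^2$ a long module gives two points $p=E_{v+e_1}=E_{v+e_2}$ and $p'=E_{v+e_3}$, and two lines $\ell,\ell'$ which contain both of them. It also gives one further point on each line, and $K=\binom{m+2}2-6$ unconstrained points. The space of these configurations is the union of the two invariant closed subsets $p=p'$ and $\ell=\ell'$.

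The coefficients $\rho(u)(h(\alpha)-|u|)$ which matter in Cor.~\ref{crit} have $|u|\le m+1$. So their ratios can be made arbitrarily close to $1$. Suppose that the unconstrained points are distinct and that no three of them are collinear. With all coefficients replaced by $1$ we then have $\Phi\le9+2-K/3$, which is negative for $m$ large. So for a suitable box and grid all such configurations are stable. Each of the two closed subsets therefore contains stable points which are not in the other, and $M_X(\alpha)$ is reducible.

For the last assertion it remains to consider $n\le2$. The case $n=2$ is Thm.~\ref{irr}. For $n=1$ there are no relations, so $V_X(\alpha)$ is a vector space. \qedd

\begin{thebibliography}{K-L-S}

\bibitem[Ab]{Ab} S. Abeasis, Gli ideali $GL(V)$-invarianti in $S(S^2V)$, Rend. Mat. (6) 13 (1980).

\bibitem[B-K]{B-K} A. I. Bondal, M. M. Kapranov, Homogeneous bundles, in: Helices and vector bundles, London Math. Soc. Lecture Note Ser. 148, 1990.

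\bibitem[B-G]{B-G} S. B. Bradlow, O. Garc\'{\i}a-Prada, Stable triples, equivariant bundles and dimensional reduction, Math. Ann. 304 (1996).

\bibitem[C-H]{C-H} I. Coskun, J. Huizenga, Existence of semistable sheaves on Hirzebruch surfaces, Adv. Math. 381 (2021).

\bibitem[D-L]{D-L} J.-M. Dr\'ezet, J. Le Potier, Fibr\'es stables et fibr\'es exceptionnels sur $\PP_2$, Ann. Sci. \'Ecole Norm. Sup. (4) 18 (1985).

\bibitem[E-S]{E-S} G. Ellingsrud, S. A. Str{\o}mme, Towards the Chow ring of the Hilbert scheme of $\PP^2$, J. Reine Angew. Math. 441 (1993).

\bibitem[E-R]{E-R} J. Engel, M. Reineke, Smooth models of quiver moduli, Math. Z. 262 (2009).

\bibitem[Fu]{Fu} W. Fulton, Intersection theory, second edition, Springer, 1998.

\bibitem[Hi1]{Hi1} L. Hille, Homogeneous vector bundles and Koszul algebras, Math. Nachr. 191 (1998).

\bibitem[Hi2]{Hi2} L. Hille, Tilting line bundles and moduli of thin sincere representations of quivers, An. \c{S}tiin\c{t}. Univ. Ovidius Constan\c{t}a 4 (1996).

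\bibitem[K-L-S]{K-L-S} D. Kaledin, M. Lehn, Ch. Sorger, Singular symplectic moduli spaces, Invent. Math. 164 (2006).

\bibitem[Ki]{Ki} A. D. King, Moduli of representations of finite-dimensional algebras, Quart. J. Math. Oxford (2) 45 (1994).

\bibitem[Mu]{Mu} S. Mukai, On the moduli space of bundles on K3 surfaces I, in: Vector bundles on algebraic varieties (Bombay, 1984), Tata Institute, 1987.

\bibitem[O-R]{O-R} G. Ottaviani, E. Rubei, Quivers and the cohomology of homogeneous vector bundles, Duke Math. J. 132 (2006). We follow the numbering of arXiv:math/0403307.

\bibitem[O-R2]{O-R2} G. Ottaviani, E. Rubei, Resolutions of homogeneous bundles on $\PP^2$, Ann. Inst. Fourier 55 (2005).

\bibitem[Pa]{Pa} S. Payne, Moduli of toric vector bundles, Compos. Math. 144 (2008).

\bibitem[Re1]{Re1} M. Reineke, The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli, Invent. Math. 152 (2003).

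\bibitem[Re2]{Re2} M. Reineke, Every projective variety is a quiver Grassmannian, Algebr. Represent. Theory 16 (2013).

\bibitem[Ru]{Ru} E. Rubei, Stability of homogeneous bundles on $\PP^3$, arXiv:0712.3031.

\bibitem[Sch]{Sch} R. F. Schmiermann, Murphy's law on a fixed locus of the Quot scheme, preprint.

\bibitem[Va]{Va} R. Vakil, Murphy's law in algebraic geometry: badly-behaved deformation spaces, Invent. Math. 164 (2006).

\bibitem[Yo]{Yo} K. Yoshioka, The Betti numbers of the moduli space of stable sheaves of rank 2 on $\PP^2$, J. Reine Angew. Math. 453 (1994).

\end{thebibliography}

\end{document}
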